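\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Twisted duality by sorting four corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis-Monaghan and Moffatt proved that two embedded graphs are twisted duals
exactly when their medial graphs are isomorphic as abstract graphs. We give a
short proof directly from the definitions. An arrow presentation amounts to a
$4$-regular graph with the half-edges at each vertex written in a list. A
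half-twist exchanges the first two entries of a list, and a partial dual rotates
the list. The theorem holds because these two moves can sort any list. The same
observation yields the corresponding results for partial duals and cycle family
graphs.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the medial graph characterization of twisted duality,
the main theorem of Ellis-Monaghan and Moffatt's paper \cite{EM12}. The proof
applies to all embedded graphs, orientable or not and connected or not. Beyond
the definitions, it uses only the fact that a list can be sorted by exchanging
adjacent entries.

\medskip

The theorem has a classical ancestor. A connected embedded graph $G$ can be
recovered from its embedded medial graph $G_m$ up to geometric duality:
\begin{equation}\label{e.classical}
\{H \mid H_m=G_m\}=\{G,G^*\}.
\end{equation}
What can still be recovered when the embedding of $G_m$ is forgotten, in part or
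altogether? The answer involves two operations on a single edge, Chmutov's
partial dual $\delta$ from \cite{Ch09} and the half-twist $\tau$. Graphs related
by the first operation are \emph{partial duals}, and graphs related by the two
together are \emph{twisted duals}. It was shown in \cite{EM12} that:
\begin{itemize}
\item the abstract graph $G_m$ is a complete invariant of twisted duality
(see Theorem~\ref{t.main});
\item this graph, with its cyclic orders of half-edges taken up to reversal, is a
complete invariant of partial duality (see Theorem~\ref{t.partial});
\item the embedded graphs with a prescribed abstract medial graph $F$ are the
cycle family graphs of any embedding of $F$ (see Theorem~\ref{t.cycle}).
\end{itemize}

The original proof passes through Tait graphs, checkerboard colourings and cycle
family graphs, and checks several sets of local pictures. A shorter route is
available from the work of Lins \cite{Li82}, Ellingham and Zha \cite{EZ17}, and
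Dunshee and Ellingham \cite{DE25}. It translates embedded graphs into
edge-coloured graphs called jewels, and translates the two operations into
recolourings.

\medskip

Our argument needs neither the case checks nor the change of representation. The
operations are defined on a pair of arrows $a\to b$ and $c\to d$. If we write
down the four endpoints in order, the definitions read
\[
\tau\colon (a,b,c,d)\mapsto(b,a,c,d),
\qquad
\delta\colon (a,b,c,d)\mapsto(b,c,d,a).
\]
These endpoints are also the four half-edges at a vertex of $G_m$, and the
abstract medial graph is what remains when their order is forgotten. Since $\tau$
and $\delta$ generate all reorderings, twisted duality forgets exactly the same
information.

Section~\ref{s.embedded} recalls the definitions. Section~\ref{s.main} contains
the proof and compares it with earlier work. Section~\ref{s.more} obtains the
companion results by the same method.

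\section{Embedded graphs and their medial graphs}\label{s.embedded}

Graphs are finite and may have loops and multiple edges. Each edge has two
half-edges, and an isomorphism is understood to include a bijection of
half-edges (at a loop either choice will do).

We regard an \emph{embedded graph} as a ribbon graph. This is a surface formed
from disjoint \emph{vertex discs} by attaching \emph{edge discs} to their
boundaries, each along two arcs, with all of the attaching arcs disjoint. Capping
its boundary components gives the usual cellular embedding. We write $G=H$ if some
homeomorphism from $G$ to $H$ takes vertex discs to vertex discs and edge discs
to edge discs, and $G\cong H$ if the underlying abstract graphs are isomorphic.

Orienting the boundary of each edge disc $e$ turns its two attaching arcs into
arrows, which we label $e$. The boundary circles of the vertex discs, marked with
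these arrows, form an \emph{arrow presentation} of $G$ \cite{Ch09}. In the other
direction, any finite set of circles carrying disjoint arrows labelled in pairs
presents an embedded graph. We fill in the circles, and attach a disc along each
pair of arrows so that both arrows follow one orientation of its boundary.
Reversing both arrows of a pair does not affect the result.

\begin{definition}[\cite{Ch09,EM12}]\label{d.ops}
Let $e$ be an edge whose arrows are $a\to b$ and $c\to d$. The \emph{half-twist}
$\tau$ at $e$ reverses one of these arrows. The \emph{partial dual} $\delta$ at
$e$ removes the two arcs that they occupy, and inserts new arcs carrying arrows
$b\to c$ and $d\to a$, again labelled $e$.

The \emph{twisted duals} of $G$ are the embedded graphs obtained from $G$ by
finite sequences of these operations. They form the set $\Orb(G)$. Those obtained
using $\delta$ alone are the \emph{partial duals} of $G$, and form the set
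$\Orb_{(\delta)}(G)$.
\end{definition}

The operations generate the ribbon group action of \cite{EM12}, and $\Orb(G)$ is
the orbit of $G$. We recover this action in Subsection~\ref{ss.group}, but do not
need it for the main theorem.

\medskip

We call the four endpoints of the arrows labelled $e$ the \emph{corners} of $e$.
Deleting the interiors of all the arrows from an arrow presentation leaves a set
of disjoint arcs, which we call \emph{gaps}. Each corner is an end of exactly one
gap.

The \emph{medial graph} $G_m$ has a vertex $v_e$ at the centre of each edge $e$,
and its edges follow the face boundaries of $G$ from each edge to the next. A
face boundary passes from one edge disc to the next along a gap. Thus $G_m$ is
drawn by joining each $v_e$ to the corners of $e$ by four spokes, and continuing
along the gaps. In other words,
\begin{equation}\label{e.medial}
\text{the edges of $G_m$ are the gaps, and the half-edges at $v_e$ are the
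corners of $e$.}
\end{equation}
The cyclic order of the half-edges at $v_e$ is the order of the corners around
the disc $e$.

An isolated vertex of $G$ gives a circle without arrows. We count this as a
closed gap, so that it contributes a vertexless circle to $G_m$. Accordingly,
$4$-regular graphs may have vertexless circles as components, and isomorphic
graphs have equally many of them.

\section{Twisted duality and lists of half-edges}\label{s.main}

By \eqref{e.medial}, the abstract medial graph retains all of an arrow
presentation except the way in which the arrows join the corners. We first give
the missing information a name, and then show that twisted duality changes it
arbitrarily.

\subsection{Listings}

\begin{definition}\label{d.listing}
A \emph{listing} $L$ of an abstract $4$-regular graph $F$ assigns to each vertex
$v$ an ordering $L_v=(a,b,c,d)$ of its four half-edges. To form $F[L]$, pull the
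edges of $F$ apart into disjoint arcs, whose ends are named by the half-edges.
Then, for each $v$, join these ends by two arrows $a\to b$ and $c\to d$ labelled
$v$. Vertexless circles are left as they are.

If $F$ is embedded, we call $L$ \emph{compatible} with the embedding when each
$L_v$ goes around $v$, in one direction or the other.
\end{definition}

Every end of an arc meets exactly one arrow, so $F[L]$ is a union of circles. It
is therefore an arrow presentation, and we use the same notation for the embedded
graph that it presents.

\begin{lemma}\label{l.list}
Let $G$ be an embedded graph, and let $F$ be a $4$-regular graph.
\begin{enumerate}
\item Every arrow presentation of $G$ is $G_m[L]$ for some compatible listing $L$
of $G_m$.
\item For every listing $L$ of $F$, the medial graph of $F[L]$ is an embedding of
$F$ with which $L$ is compatible.
\item Replacing one list $L_v=(a,b,c,d)$ by $(b,a,c,d)$ applies $\tau$ to the
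edge of $F[L]$ labelled $v$. Replacing it by $(b,c,d,a)$ applies $\delta$ to that
edge.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $e$ has arrows $a\to b$ and $c\to d$, give $v_e$ the list
$(a,b,c,d)$. This is the order of the corners around the disc $e$, since both
arrows follow the orientation of its boundary. By \eqref{e.medial}, pulling $G_m$
apart gives the gaps, and the lists put the arrows back.

For (2), the gaps of $F[L]$ are the edges of $F$, and the corners of the disc
labelled $v$ are the entries of $L_v$, in order. Now apply \eqref{e.medial}.

Statement (3) is Definition~\ref{d.ops}.
\end{proof}

\begin{example}
Let $F$ have one vertex and two loops, one with half-edges $1,2$ and the other
with half-edges $3,4$. The list $(1,2,3,4)$ gives two circles with one arrow
each, and so presents an edge joining two vertices. Applying $\delta$ gives
$(2,3,4,1)$. There is now one circle, and its two arrows point the same way
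around it, so we have a non-twisted loop. Applying $\tau$ next gives $(3,2,4,1)$,
a twisted loop.
\end{example}

\subsection{Twisted duals and medial graphs}

We can now prove the main theorem.

\begin{theorem}[Ellis-Monaghan and Moffatt \cite{EM12}]\label{t.main}
For every embedded graph $G$,
\[
\Orb(G)=\{H \mid H_m\cong G_m\}.
\]
\end{theorem}

\begin{proof}
Neither $\tau$ nor $\delta$ changes the gaps or the set of corners of any edge.
By \eqref{e.medial}, neither changes the abstract medial graph.

Conversely, suppose that $H_m\cong G_m$, and use an isomorphism to identify both
with one abstract graph $F$. By Lemma~\ref{l.list}(1), $G=F[L]$ and $H=F[L']$ for
some listings $L$ and $L'$. By Lemma~\ref{l.list}(3), we may rotate any one list,
or exchange its first two entries, without disturbing the other lists. We may
therefore exchange any two adjacent entries: rotate them to the front, exchange
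them, and complete the turn. Exchanges of adjacent entries sort $L_v$ into
$L'_v$. Doing this at each vertex $v$ transforms $G$ into $H$.
\end{proof}

The isomorphism used in the proof was arbitrary, and the operations preserve edge
labels. The theorem therefore also holds for graphs with labelled or ordered
edges, where isomorphisms of medial graphs must respect the induced labels on
their vertices.

\subsection{Relation to earlier work}\label{ss.history}

The objects used above are familiar. The corners are the flags of an embedded
graph, and twisted duals are expressed by permutations of flags in \cite{GMT21}.
The description of an embedded graph by a $4$-regular graph with two circuit
partitions appears in Bouchet \cite{Bo89} and in Traldi \cite[Section~7]{Tr15},
where the half-edges are identified with the corners of bands as in
\eqref{e.medial}. Numbering the half-edges at each vertex is the device behind
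the configuration model \cite{Bol80}. Partial duals of maps with directed edges,
which carry similar extra information, are used in \cite{MMN23}. Finally, $F[L]$
is the cycle family graph construction of \cite{EM12}, written without an
embedding of $F$. Our contribution is the proof obtained by reading $\tau$ and
$\delta$ as a transposition and a $4$-cycle on a list.

In \cite[Section~4]{EM12} (see also the book \cite{EM13}), Theorem~\ref{t.main}
is deduced from two characterizations of cycle family graphs. These require
matching the six arrow marked states of a vertex with the six forms of an edge,
computing the medial graph for each kind of state, exhibiting $G$ as a Tait
graph, and showing that the embedding of $F$ is irrelevant. With lists there are
no kinds of state to distinguish, and no embedding to remove.

The closest argument, and the shortest earlier one that we know of, can be
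assembled from the theory of jewels. It has four steps.
\begin{enumerate}
\item Embedded graphs without isolated vertices correspond to certain
$3$-edge-coloured cubic graphs, called gems. Adding diagonals of a fourth colour
gives a jewel, in which each edge of $G$ appears as a $3$-edge-coloured $K_4$
\cite{Li82,BL95}.
\item Under this correspondence, $\delta$ and $\tau$ each exchange two colours on
one $K_4$. This is shown in \cite[Section~2]{EZ17}, and for $\delta$ also in
\cite{CV22}.
\item Contracting the copies of $K_4$ gives the medial graph (see \cite{DE25} for
the correspondence between jewels and medial graphs).
\item Any two proper $3$-edge-colourings of $K_4$ differ by a permutation of the
colours.
\end{enumerate}
In our proof, \eqref{e.medial} takes the place of step (3), and sorting takes the
place of step (4). The saving is in steps (1) and (2). Since $F[L]$ is itself an
arrow presentation, we need no equivalence with a second model of embedded
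graphs, and no theorem describing $\delta$ in that model. The two arguments are
related by the quotient map $S_4\to S_3$ of Subsection~\ref{ss.group}. A jewel
records only the class of each list under this quotient, and the theorem is
easier to prove before the quotient is taken.

\section{Partial duals, cycle family graphs, and the ribbon group}\label{s.more}

We now show that the companion results of \cite{EM12} can also be read off from
Lemma~\ref{l.list}. We need one further observation. The four lists
\begin{equation}\label{e.free}
(a,b,c,d),\qquad (c,d,a,b),\qquad (b,a,d,c),\qquad (d,c,b,a)
\end{equation}
differ only in which arrow is named first and in whether both arrows are
reversed. They therefore give the same embedded graph. In particular, a list may
be reversed freely.

\subsection{Partial duals and medial graphs}

Two embedded graphs $F$ and $F'$ are \emph{equivalent as locally embedded maps},
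written $F\doteq F'$, if some isomorphism of their abstract graphs preserves the
cyclic order at each vertex up to reversal. This says that their arrow
presentations agree apart from the directions of the arrows, or equivalently that
$F$ and $F'$ are related by half-twists.

\begin{theorem}[\cite{EM12}]\label{t.partial}
For every embedded graph $G$,
\[
\Orb_{(\delta)}(G)=\{H \mid H_m\doteq G_m\}.
\]
\end{theorem}

\begin{proof}
Rotating a list preserves its cyclic order. By Lemma~\ref{l.list}, $\delta$
therefore preserves the medial graph up to $\doteq$.

Conversely, identify $G_m$ and $H_m$ with one graph $F$ by an isomorphism that
preserves cyclic orders up to reversal. By Lemma~\ref{l.list}(1), $G=F[L]$ and
$H=F[L']$, where each $L'_v$ is a rotation of $L_v$ or of its reverse. Reversal
does not change the embedded graph, and rotations are powers of $\delta$.
\end{proof}

\begin{remark}
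For completeness we recall the classical argument for \eqref{e.classical}, where
we may assume that $G$ has an edge. Colour a face of $G_m$ black if it contains a
vertex of $G$, and white otherwise, so that every edge of $G_m$ separates the two
colours. Placing a vertex in each black face, and an edge through each vertex of
$G_m$, recovers $G$. Using the white faces instead gives $G^*$, which has the
same medial graph. As $G_m$ is connected, its only checkerboard colourings are
this one and its opposite. Hence $H_m=G_m$ forces $H=G$ or $H=G^*$. For
disconnected graphs the choice is made separately in each component.
\end{remark}

\subsection{Cycle family graphs and listings}

Let $F$ be an embedded $4$-regular graph. In \cite{EM12}, a \emph{cycle family
graph} of $F$ is formed by replacing each vertex $v$ with two arcs that join its
half-edges in pairs, placing an arrow labelled $v$ on each arc, and reading the
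result as an arrow presentation. The set of these graphs is $\cC(F)$. Its subset
$\cC_\delta(F)$ comes from the \emph{duality states}, in which each arc joins
consecutive half-edges and the two arrows follow the same sense of rotation about
$v$. Comparing with Definition~\ref{d.listing}, we have
\[
\cC(F)=\{F[L]\mid L \text{ is a listing}\},
\qquad
\cC_\delta(F)=\{F[L]\mid L \text{ is a compatible listing}\}.
\]

\begin{theorem}[\cite{EM12}]\label{t.cycle}
For every embedded $4$-regular graph $F$,
\[
\cC(F)=\{H\mid H_m\cong F\}
\qquad\text{and}\qquad
\cC_\delta(F)=\{H\mid H_m\doteq F\}.
\]
Consequently, $\cC(F)$ is a single class of twisted duals, and $\cC_\delta(F)$ is
a single class of partial duals. In particular, $\cC(G_m)=\Orb(G)$ and
$\cC_\delta(G_m)=\Orb_{(\delta)}(G)$ for every embedded graph $G$.
\end{theorem}

\begin{proof}
Both inclusions from left to right are Lemma~\ref{l.list}(2). For the reverse
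inclusions, write $H=H_m[L]$ as in Lemma~\ref{l.list}(1), and carry $L$ to $F$
along an isomorphism. If that isomorphism preserves cyclic orders up to reversal,
then the resulting listing is compatible. The remaining statements follow from
Theorems~\ref{t.main} and~\ref{t.partial}.
\end{proof}

\subsection{The ribbon group and its subgroups}\label{ss.group}

The symmetric group $S_4$ acts on a list by permuting its positions. The
rearrangements in \eqref{e.free} form the Klein four-group $V$, which is normal
in $S_4$. This accounts for the group $S_3$ found by Wilson \cite{Wi79} and Lins
\cite{Li82}, and for its refinement to single edges in \cite{EM12}.

\begin{proposition}\label{p.group}
The group $\fG=S_4/V$ has the presentation
$\langle\delta,\tau\mid\delta^2,\tau^2,(\tau\delta)^3\rangle$, and the operations
of Definition~\ref{d.ops} generate an action of $\fG^n$ on embedded graphs with
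$n$ labelled edges.
\end{proposition}

\begin{proof}
We saw in the proof of Theorem~\ref{t.main} that $\tau$ and $\delta$ generate
$S_4$. We have $\tau^2=1$ and $\delta^2\in V$, and
$\tau\delta\colon(a,b,c,d)\mapsto(c,b,d,a)$ has order three. The presented group
thus maps onto $S_4/V$, and both groups have order six.

In passing from $G$ to the pair $(G_m,L)$ of Lemma~\ref{l.list}(1), the only
choices are the orientation of each edge disc and the order of its two arrows.
These choices change each list by an element of $V$. By Lemma~\ref{l.list} and
\eqref{e.free}, embedded graphs with labelled edges therefore correspond
bijectively to isomorphism classes of pairs $(F,L)$ with labelled vertices, where
each list is taken modulo $V$. Permuting positions commutes with isomorphisms,
and $V$ is normal, so $\fG^n$ acts on these classes. By Lemma~\ref{l.list}(3),
its generators act as required.
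\end{proof}

The orbits of the subgroups considered in \cite{EM12} can be described in the
same way. Let $K\le\fG$, and let $\widetilde K$ be its preimage in $S_4$. Then
$F[L]$ and $F'[L']$ are related by applying elements of $K$ to edges exactly when
some isomorphism $F\to F'$ matches their lists up to rearrangements in
$\widetilde K$. Table~\ref{tab.sub} shows what such an isomorphism must preserve.
In each row, the stated feature is preserved by $V$ and by the generator of $K$.
Its stabilizer in $S_4$ has order $4|K|$, and so equals $\widetilde K$.

\begin{table}[ht]
\begin{tabular}{|l|c|l|l|}
\hline
$K$ & $|\widetilde K|$ & Feature of $(a,b,c,d)$ preserved & Graphs in the orbit\\
\hline\hline
$\langle\delta\rangle$ & 8 & the pairing $ac\,|\,bd$ & partial duals\\ \hline
$\langle\tau\rangle$ & 8 & the pairing $ab\,|\,cd$ & partial Petrials\\ \hline
$\langle\tau\delta\tau\rangle$ & 8 & the pairing $ad\,|\,bc$ & partial Wilsonials\\ \hline
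$\langle\delta\tau\rangle$ & 12 & the order up to even permutations & partial trialities\\ \hline
\end{tabular}
\medskip
\caption{The proper non-trivial subgroups of $\fG$ in terms of lists.}
\label{tab.sub}
\end{table}

\section{Further directions}

The sorting argument does not depend on the lists having length four. In a
hypermap, an edge disc attached along $k$ arcs has $2k$ corners, and a rotation
together with one adjacent exchange generates $S_{2k}$. However, the
rearrangements that leave the attachment unchanged form a dihedral group of order
$2k$, which is not normal in $S_{2k}$ when $k\ge3$. The proof of
Proposition~\ref{p.group} therefore does not carry over. What structure should
replace the ribbon group in a twisted version of the hypermap partial duality of
\cite{CV22}?

\end{document}
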